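# Successor categories and synthetic spectra, by acyclic models and effaceability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, from the definitions, of the two main theorems of Lawson's *Filtered spaces, filtered objects*: the successor functor is lax symmetric monoidal, and Pstrągowski's synthetic spectra form a localizing subcategory of the successor category of Adams–Rees modules. The proofs use no weight truncations, Beilinson t-structure, décalage or general pullback formula. They also show that the monoidal structure is unique, and they give a necessary and sufficient condition for the comparison functor to be an embedding.

## 1. Statements

Write $\mathcal S$ and $\mathrm{Sp}$ for the ∞-categories of spaces and spectra, $\mathrm{Map}$ for mapping spaces, and $\mathrm{map}$ for mapping spectra. Let $\mathrm{Fil}(\mathcal C)=\mathrm{Fun}(\mathbb Z,\mathcal C)$, with Day convolution $\otimes$. The shift is $(\mathrm{sh}\,X)^n=X^{n+1}$, and the structure maps give $\tau\colon X\to \mathrm{sh}\,X$. A CW complex $K$ has a skeletal filtration $\mathrm{sk}\,K$.

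The *successor* of a filtered topological space $X$ is the cubical set
$$X^\dagger\colon\ n\longmapsto \mathrm{Hom}(\mathrm{sk}\,[0,1]^n,X).$$
This is [Law, Def. 2.5], applied to the singular cubical set of $X$.

**Theorem A** (cf. [Law, Thm. 4.4, Prop. 4.5]). *The successor induces a functor $\dagger\colon\mathrm{Fil}(\mathcal S)\to\mathcal S$. It has a lax symmetric monoidal structure, unique up to contractible choice. The endofunctor $X\mapsto((\mathrm{sh}^nX)^\dagger)_n$ of $\mathrm{Fil}(\mathcal S)$ is also lax symmetric monoidal.*

Hence an ∞-category $\mathcal M$ enriched in filtered spaces has a *successor category* $\mathcal M^\dagger$, obtained by applying $\dagger$ to its mapping objects.

Let $E$ be an $\mathbb E_1$-ring spectrum and $I$ the fiber of its unit. The Adams–Rees algebra $Q$ is an algebra in $\mathrm{Fil}(\mathrm{Sp})$ whose underlying object is the Adams tower
$$\cdots\to I\otimes I\to I\to\mathbb S=\mathbb S=\cdots,\qquad Q^{-s}=I^{\otimes s}\quad(s\ge0).$$
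Lawson defines $\mathrm{SSyn}_E=\mathrm{LMod}_Q(\mathrm{Fil}(\mathrm{Sp}))^\dagger$ [Law, §10]. Let $F\colon \mathrm{Sp}\to\mathrm{SSyn}_E$ send $X$ to the free module $Q\otimes X$.

Let $\mathcal P$ be the ∞-category of finite spectra with projective $E$-homology. A *cover* is an $E_*$-surjection in $\mathcal P$. An *exact sequence* is a fiber sequence whose second map is a cover; its first term then lies in $\mathcal P$. The category $\mathrm{Syn}_E$ consists of the additive sheaves of spectra on $\mathcal P$. For $P\in\mathcal P$, the object $\nu P$ is the sheafification of $\tau_{\ge0}\mathrm{map}(-,P)$.

Pstrągowski [Pst] defines $\mathrm{Syn}_E$ for $E$ of *Adams type*. We use only one part of that hypothesis: $E$ is a filtered colimit of objects of $\mathcal P$.

**Theorem B** (cf. [Law, Thms. 11.1, 11.8]). *The category $\mathrm{SSyn}_E$ is stable and cocomplete. The functor*
$$\Phi\colon \mathrm{SSyn}_E\to\mathrm{Syn}_E,\qquad \Phi Y=\mathrm{map}(F-,Y),$$
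*has a left adjoint $\Psi$, and $\Psi\nu P\simeq FP$.*

1. *If $E$ is of Adams type, then $\Psi$ is an equivalence onto the localizing subcategory generated by the $FP$, $P\in\mathcal P$.*
2. *For arbitrary $E$, the same conclusion holds if and only if:*

   $(\ast)$ *for all $s\geq1$ and $P,R\in\mathcal P$, every composite $P\to I^{\otimes s}\otimes R\to I^{\otimes (s-1)}\otimes R$ becomes null on some cover of $P$.*
3. *Condition $(\ast)$ fails for $E=H\mathbb Z$.*

Lawson's statement says only that $E$ is an associative ring spectrum. Part (1) is his theorem for every such $E$ for which [Pst] defines $\mathrm{Syn}_E$. If the sheaf definition is instead used for all $E$, part (2) proves the theorem in every case where $\Psi$ is an embedding, and part (3) shows that some hypothesis is needed.

### Previous proofs and what is new

Both theorems, apart from uniqueness and parts (2) and (3), are due to Lawson. I know of no proofs other than his. Related work includes the stable theory of décalage [Ant], Aitken's page-turned localizations [Ait], and the models of synthetic spectra as modules over the décalage of the Adams tower [GIKR, BHS].

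The present proof makes three simplifications.

* **Monoidality.** Lawson develops a theory of weight for filtered spaces, proves presentability, constructs truncations, expresses $\dagger$ through them, and checks their compatibility with products [Law, §§3–4]. We use the Yoneda lemma and the contractibility of a product of cells.
* **Stability.** Lawson uses his pullback theorem [Law, Thm. 2.17], which he calls the hardest result of that section, together with a theory of nearly constant objects. We use one lemma, which rests on contracting a simplex to a vertex. It gives stability and the sheaf condition at once.
* **Full faithfulness.** Lawson compares $\dagger$ with Beilinson truncation and quotes from [Pst] a description of synthetic mapping objects in those terms [Law, Props. 3.15, 11.7]. We compute no synthetic mapping objects. We only check that classes of negative degree vanish on covers, which follows from Spanier–Whitehead duality.

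No result of [Law] is assumed. I keep his calculation of the homotopy groups of $X^\dagger$ and his plan of testing an adjunction on compact generators; both are proved below.

The other ideas have classical sources. They are acyclic models, in the operadic form of Hinich–Schechtman [HS]; the Kan property of filtered singular complexes [BH]; Happel's treatment of stable categories [Hap]; Grothendieck's effaceability criterion; and Adams's use of duals [Ada74, III.13].

## 2. Proof of Theorem A

We treat cubes and simplices together. Let $\mathbb A$ be the cube category or the simplex category, let $D^n$ be the topological $n$-cube or $n$-simplex, and put $X^\dagger=\mathrm{Hom}(\mathrm{sk}\,D^\bullet,X)$.

Recall that the homotopy type of a presheaf of sets on $\mathbb A$ is its colimit in $\mathcal S$. If it satisfies Kan's extension condition, its homotopy groups have the usual combinatorial description ([GJ, Ch. I], [Cis06, §8.4]).

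**Lemma 1.** *$X^\dagger$ satisfies the Kan condition. For $x\in X^0$ and $n\geq0$ there is a natural bijection*
$$\pi_n(X^\dagger,x)\cong\mathrm{im}\big(\pi_n(X^n,x)\to\pi_n(X^{n+1},x)\big).$$

*Proof.* A horn $\Lambda\subset D^n$ has dimension $n-1$ and contains the $(n-2)$-skeleton. So any retraction $D^n\to\Lambda$ is cellular, and composing with it extends any map $\mathrm{sk}\,\Lambda\to X$.

An $n$-cell of $X^\dagger$ with boundary at $x$ is a map $(D^n,\partial D^n)\to(X^n,x)$. Two such cells, together with constant faces, form a map $\partial D^{n+1}\to X^n$. A homotopy between them in $X^\dagger$ is an extension to a map $D^{n+1}\to X^{n+1}$. This exists exactly when their classes agree in $\pi_n(X^{n+1},x)$. ∎

Thus $\dagger$ inverts levelwise weak equivalences. It therefore descends along the localization $\gamma\colon\mathrm{Fil}(\mathrm{Top})\to\mathrm{Fil}(\mathcal S)$ at these maps [Cis19, §7.9]. The formula also gives three properties.

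* **(a)** $\dagger$ preserves all products.
* **(b)** $X^0\to X^\dagger$ is an equivalence if the maps $X^0\to X^1\to\cdots$ are equivalences.
* **(c)** $(\mathrm{sk}\,K)^\dagger\simeq *$ for a contractible CW complex $K$, because $\pi_nK^{(n+1)}=\pi_nK$.

We now work in $\mathrm{Fun}(\mathrm{Fil}(\mathcal S),\mathcal S)$, with the target taken in a larger universe. Put $h^X=\mathrm{Map}(X,-)$.

**Lemma 2.** $\ \dagger\simeq\operatorname{colim}_{n\in\mathbb A^{op}}h^{\mathrm{sk}\,D^n}$.

*Proof.* By definition, $\dagger\circ\gamma$ is the colimit of the corepresentable functors $\mathrm{Hom}(\mathrm{sk}\,D^n,-)$ on the ordinary category $\mathrm{Fil}(\mathrm{Top})$. Restriction along a localization is fully faithful. So the Yoneda lemma gives, naturally in $G$,
$$\mathrm{Map}(\dagger,G)\simeq\mathrm{Map}(\dagger\gamma,G\gamma)\simeq\lim_{n\in\mathbb A}G(\mathrm{sk}\,D^n).$$
The stated colimit corepresents the same functor of $G$. ∎

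By this formula and (c), all four mapping spaces among the cubical and simplicial successors are contractible. The two successors are therefore canonically equivalent, and we identify them.

*Proof of Theorem A.* Give the functor category its Day convolution. This preserves colimits in each variable, satisfies $h^X\otimes h^Y\simeq h^{X\otimes Y}$, and has unit $h^{\mathbf 1}$. Its commutative algebras are the lax symmetric monoidal functors ([Gla], [HA, §2.2.6]).

For finite CW complexes we have $\mathrm{sk}\,K\otimes\mathrm{sk}\,L\simeq\mathrm{sk}(K\times L)$. Indeed, the subcomplexes $K^{(i)}\times L^{(j)}$ with $i+j\le n$ are closed under intersection, so their homotopy colimit is their union. By Lemma 2 and (c), for every $k\ge0$,
$$\mathrm{Map}(\dagger^{\otimes k},\dagger)\simeq\lim_{(n_1,\dots,n_k)\in\mathbb A^k}\big(\mathrm{sk}(D^{n_1}\times\cdots\times D^{n_k})\big)^\dagger\simeq *.$$
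So the full suboperad on the object $\dagger$ is the terminal ∞-operad. Hence the space of commutative algebra structures on $\dagger$ is contractible.

For the last claim, the functor $(n,X)\mapsto \mathrm{sh}^n\mathbf 1\otimes X=\mathrm{sh}^nX$ is symmetric monoidal, because the Yoneda embedding $n\mapsto\mathrm{sh}^n\mathbf 1$ is. Composing with $\dagger$ gives a lax symmetric monoidal functor $\mathbb Z\times\mathrm{Fil}(\mathcal S)\to\mathcal S$. By the universal property of Day convolution, this is a lax symmetric monoidal functor $\mathrm{Fil}(\mathcal S)\to\mathrm{Fil}(\mathcal S)$. ∎

By uniqueness, our structure on $\dagger$ is Lawson's, so our successor categories are his. The unit $h^{\mathbf 1}\to\dagger$ is a monoidal transformation. It is the map $X^0\to X^\dagger$, since $\mathrm{Map}(h^{\mathbf 1},\dagger)$ is contractible.

## 3. Stability

Let $\mathcal M=\mathrm{LMod}_Q(\mathrm{Fil}(\mathrm{Sp}))$. In this section $Q$ may be any algebra, so $\mathrm{Fil}(\mathrm{Sp})$ itself is an example.

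Call a fiber sequence $X\to Y\to Z$ in $\mathcal M$ *good* if its boundary map $Z\to\Sigma X$ factors through $\tau\colon Z\to\mathrm{sh}\,Z$. By naturality of $\tau$, it is equivalent to ask that it factor through $\tau\colon\mathrm{sh}^{-1}\Sigma X\to\Sigma X$. For a filtered spectrum $A$, write $A^\dagger=(\Omega^\infty A)^\dagger$.

**Lemma 3.** *If $A\to B\to C$ is a good sequence of filtered spectra, then $A^\dagger\to B^\dagger\to C^\dagger$ is a fiber sequence.*

*Proof.* Put $T_n=\Sigma^\infty_+\mathrm{sk}\,\Delta^n$ and $A_n=\tau_{\geq0}\mathrm{map}(T_n,A)$, and similarly for $B$ and $C$. By Lemma 2, $A^\dagger\simeq|\Omega^\infty A_\bullet|$, naturally in $A$.

Let $C'_\bullet$ be the cofiber of $A_\bullet\to B_\bullet$. The functor $\Omega^\infty$ commutes with realizations of connective spectra [HA, 1.4.3.9]. So
$$A^\dagger\to B^\dagger\to|\Omega^\infty C'_\bullet|$$
is a fiber sequence. It remains to show that $|\Omega^\infty C'_\bullet|\to|\Omega^\infty C_\bullet|$ is an inclusion of path components.

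Let $\delta\colon C\to\Sigma A$ be the boundary map. By the long exact sequence, $\Omega^\infty C'_n\to\Omega^\infty C_n$ is the inclusion of the components of those $f\colon T_n\to C$ with $\delta f\simeq0$.

Let $v\colon T_0\to T_n$ be any vertex, and $p\colon T_n\to T_0$ the projection. The straight-line contraction of $\Delta^n$ to $v$ keeps the $m$-skeleton inside the $(m+1)$-skeleton. Hence $\tau\simeq\tau vp$ as maps $T_n\to\mathrm{sh}\,T_n$. Writing $\delta\simeq\delta'\tau$, we get
$$\delta f\simeq\delta'\,\mathrm{sh}(f)\,\tau\simeq\delta'\,\mathrm{sh}(f)\,\tau vp\simeq\delta fvp.$$

So a simplex of $\Omega^\infty C_\bullet$ lies in $\Omega^\infty C'_\bullet$ if and only if any one of its vertices does. The complementary components therefore also form a simplicial subspace. Realization preserves disjoint unions, which finishes the proof. ∎

The category $\mathcal M$ is tensored over $\mathrm{Fil}(\mathrm{Sp})$, with $\mathrm{sh}\,X=X\otimes\mathrm{sh}\,\mathbf 1$ and $\tau_X=X\otimes\tau_{\mathbf 1}$. The resulting enrichment has mapping objects
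$$H(X,Y)^n=\mathrm{map}(X,\mathrm{sh}^nY)\simeq\mathrm{map}(\mathrm{sh}^{-n}X,Y),$$
and $\tau$ in either variable induces $\tau$ on $H(X,Y)$.

Change of enrichment ([GH], [Hei]) along the monoidal transformation $(-)^0\to(-)^\dagger$ gives an essentially surjective functor $q\colon\mathcal M\to\mathcal M^\dagger$. It satisfies $\mathrm{Map}(qX,qY)\simeq H(X,Y)^\dagger$, naturally in $X,Y\in\mathcal M$. By Lemma 1,
$$[qX,qY]=\mathrm{im}\big(\tau\colon[X,Y]\to[X,\mathrm{sh}\,Y]\big).\tag{1}$$
In particular, every map $qX\to qY$ lifts to $\mathcal M$.

**Proposition 4.** *$\mathcal M^\dagger$ is stable and cocomplete. The functor $q$ preserves sums and compact objects, and takes good sequences to cofiber sequences. Moreover $\Sigma\, qX\simeq q(\Sigma\,\mathrm{sh}^{-1}X)$.*

*Proof.* By (a), $q$ preserves sums and products, including the zero object. The functors $H(W,-)$ and $H(-,W)$ preserve good sequences. By Lemma 3, the image under $q$ of a good sequence is therefore both a fiber sequence and a cofiber sequence.

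Write $X/\tau$ for the cofiber of $\tau\colon\mathrm{sh}^{-1}X\to X$. The filtered spectrum $\mathbf 1/\tau$ is concentrated in filtration $0$, and $\mathrm{map}(\mathbf 1/\tau,A)=\mathrm{fib}(A^0\to A^1)$. This vanishes for $A=\mathrm{sh}(\mathbf 1/\tau)$. So $\tau$ is null on $\mathbf 1/\tau$, and hence on $X/\tau=X\otimes\mathbf 1/\tau$. By (1), the identity of $q(X/\tau)$ is null, so $q(X/\tau)=0$.

Given $f\colon X\to Y$, let $N$ be the fiber of $\tau\colon Y\to\mathrm{sh}\,Y$. Then $N\simeq(\Sigma^{-1}\mathrm{sh}\,Y)/\tau$, so $qN=0$. Use $f$ and the canonical maps to form fiber sequences
$$X\to Y\oplus X/\tau\to Z,\qquad W\to X\oplus N\to Y.$$
Both are good. The first boundary map becomes null in $\Sigma X/\tau$, so it lifts along $\tau$. The second vanishes on $N$, so it extends along $\tau$.

Thus $qf$ is equivalent to the first map in the image of one good sequence, and to the second map in the image of another. So every map of $\mathcal M^\dagger$ has a cofiber and a fiber. A cofiber sequence is determined by its first map, and a fiber sequence by its second. Hence each is equivalent to the image of a good sequence, and the two classes coincide. This is the definition of stability [HA, 1.1.1.9]. Taking $Y=0$ in the first sequence gives the formula for $\Sigma\, qX$.

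Finally, we use [HA, 1.4.4.1]. A stable ∞-category with all sums is cocomplete, and an object in it is compact if and only if every map from it to a sum factors through a finite subsum. That property passes from $X$ to $qX$, because sums and maps lift to $\mathcal M$. ∎

## 4. Proof of Theorem B, parts (1) and (2)

Call a presheaf of abelian groups on $\mathcal P$ *effaceable* if each of its sections vanishes on some cover. We use three general facts about sheaves on an additive site. None requires $E$ to be of Adams type.

* **(S1)** An additive presheaf of spectra is a sheaf if and only if it takes exact sequences to fiber sequences [Pst, Thm. 2.8]. In particular, colimits in $\mathrm{Syn}_E$ are computed objectwise.
* **(S2)** The Yoneda lemma gives $\mathrm{map}(\nu P,Y)\simeq Y(P)$ for $Y\in\mathrm{Syn}_E$ [Pst, §§2, 4]. Hence the $\nu P$ generate $\mathrm{Syn}_E$ as a localizing subcategory.
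* **(S3)** A bounded-above presheaf of spectra sheafifies to zero if and only if its homotopy presheaves are effaceable. This holds because sheafification is t-exact and the standard t-structure on sheaves is right complete [SAG, §1.3.2].

**Step 1: the functor $F$.** For spectra $P$ and $R$, the free-module adjunction gives
$$H(Q\otimes P,Q\otimes R)^n=\mathrm{map}(P,Q^n\otimes R).$$
This is constant for $n\geq0$, with value $\mathrm{map}(P,R)$. By (b), $F$ is fully faithful.

For $s\ge1$, Proposition 4 gives $\Sigma^sFR\simeq q(\Sigma^s\mathrm{sh}^{-s}(Q\otimes R))$. So (1) gives, naturally in $P$,
$$\pi_{-s}\,\mathrm{map}(FP,FR)=\mathrm{im}\big([P,I^{\otimes s}\otimes\Sigma^sR]\to[P,I^{\otimes(s-1)}\otimes\Sigma^sR]\big).\tag{2}$$

The functor $F$ preserves sums. It also takes an exact sequence $P'\to P\to P''$ to a cofiber sequence. To see this, note that the boundary $d\colon P''\to\Sigma P'$ is zero on $E$-homology. Since $E\otimes P''$ is a retract of a free $E$-module, $E\otimes d$ is null. So $d$ lifts to $I\otimes\Sigma P'$. By adjunction, $Q\otimes d$ lifts to $\mathrm{sh}^{-1}(Q\otimes\Sigma P')$. The sequence of free modules is therefore good, and Proposition 4 applies.

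**Step 2: the adjunction.** By Step 1 and (S1), $\Phi$ takes values in $\mathrm{Syn}_E$. It preserves colimits, because each $FP$ with $P\in\mathcal P$ is compact by Proposition 4.

By (S2), the left adjoint of $\Phi$ is defined on $\nu P$, with value $FP$. The objects on which it is defined form a localizing subcategory, since $\mathrm{SSyn}_E$ is stable and cocomplete. So $\Psi$ exists.

Both $\Phi$ and $\Psi$ preserve colimits. Hence $\Psi$ is fully faithful if and only if the unit $\nu R\to\Phi FR$ is an equivalence for every $R\in\mathcal P$. In that case, its image is the localizing subcategory generated by the $FP$. This is the image described by Lawson: by Proposition 4, his generators $\Sigma^{t,w}FP$ are the objects $\Sigma^{t-w}F(\Sigma^wP)$.

**Step 3: the criterion.** The unit is the sheafification of the map of presheaves
$$\tau_{\ge0}\mathrm{map}(-,R)\to\Phi FR$$
induced by $F$. Since $F$ is fully faithful, this map is the objectwise connective cover. The cofiber of the unit is thus the sheafification of the presheaf $\tau_{<0}\Phi FR$.

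By (S3), this cofiber vanishes if and only if the presheaves (2) are effaceable for all $s\geq1$. As $\mathcal P$ is closed under suspension and desuspension, requiring this for all $R$ is exactly $(\ast)$. This proves part (2).

**Step 4: Adams type implies $(\ast)$.** Write $E=\operatorname{colim}E_\alpha$, a filtered colimit with $E_\alpha\in\mathcal P$. After reindexing, the unit lifts compatibly to maps $u_\alpha\colon\mathbb S\to E_\alpha$.

We first check that the duals $E_\alpha^\vee$ lie in $\mathcal P$, without assuming that $E$ is commutative. The spectrum $E\otimes E_\alpha^\vee\simeq\mathrm{map}_E(E\otimes E_\alpha,E)$ is a retract of a finite sum of suspensions of $E$. The left module $E\otimes E_\alpha^\vee$ is a retract of $E\otimes(E\otimes E_\alpha^\vee)$, and hence of a finite sum of suspensions of $E\otimes E$. By compactness we may replace $E\otimes E$ by some $E\otimes E_\beta$. So $E_*E_\alpha^\vee$ is projective.

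The module map $E\otimes u_\alpha^\vee\colon E\otimes E_\alpha^\vee\to E$ has a section, because it sends the class of $E_\alpha\to E$ to $1$. It follows that for every $P\in\mathcal P$, the map
$$u_\alpha^\vee\otimes 1\colon E_\alpha^\vee\otimes P\to P$$
is a cover. Its source lies in $\mathcal P$ because $E\otimes E_\alpha^\vee\otimes P$ is a retract of a finite sum of suspensions of $E\otimes P$.

Now put $X=I^{\otimes(s-1)}\otimes R$, and suppose that $g\colon P\to X$ lifts to $I\otimes X$. Then $g$ becomes null in $E\otimes X$. Since $P$ is finite, $u_\alpha\otimes g\colon P\to E_\alpha\otimes X$ is null for some $\alpha$. Its adjoint is the composite
$$E_\alpha^\vee\otimes P\to P\xrightarrow{\,g\,}X.$$
So $g$ vanishes on a cover. This proves $(\ast)$, and with it part (1). ∎

## 5. Proof of Theorem B, part (3)

This section shows only that a hypothesis is necessary; nothing above depends on it. The example reflects the fact that the site of integral homology has complex cobordism as its flat replacement (Pstrągowski; see [Sch]).

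Let $E=H\mathbb Z$, and let $y$ generate $\pi_3I=\pi_3\mathbb S=\mathbb Z/24$. We use two classical computations:

* $H_4(H\mathbb Z;\mathbb Z)=\mathbb Z/6$ [EM];
* the complex $e$-invariant of $y$ has order $12$ [Ada66, §7].

The first gives $\pi_3(H\mathbb Z\otimes I)=\mathbb Z/6$. So $6y\colon S^3\to I$ lifts to $I\otimes I$.

Suppose $(\ast)$ holds. Then $6y$ vanishes on a cover of $S^3$, and so factors through the cofiber $C\in\mathcal P$ of that cover. Composing with $I\to\mathbb S$ expresses $6y\in\pi_3\mathbb S$ as
$$S^3\xrightarrow{\,a\,}C\xrightarrow{\,b\,}\mathbb S,$$
with both $a$ and $b$ zero on homology.

As $C$ has free homology, its Atiyah–Hirzebruch spectral sequence collapses and $KU^*C$ is torsion-free. The maps $a$ and $b$ are rationally trivial, so they are zero in complex K-theory.

The extension that defines the $e$-invariant of $ba$ is the pullback, along $KU^0(b)=0$, of the corresponding extension for $a$. So $e_{\mathbb C}(6y)=0$. This contradicts the second computation. ∎

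## References

* **[Ada66]** J. F. Adams, *On the groups J(X), IV*, Topology 5 (1966).
* **[Ada74]** J. F. Adams, *Stable Homotopy and Generalised Homology*, Chicago, 1974.
* **[Ait]** C. Aitken, *Model structures on infinity-categories of filtrations*, arXiv:2402.17921.
* **[Ant]** B. Antieau, *Spectral sequences, décalage, and the Beilinson t-structure*, arXiv:2411.09115.
* **[BH]** R. Brown and P. J. Higgins, *Colimit theorems for relative homotopy groups*, J. Pure Appl. Algebra 22 (1981).
* **[BHS]** R. Burklund, J. Hahn and A. Senger, *Galois reconstruction of Artin–Tate ℝ-motivic spectra*, arXiv:2010.10325.
* **[Cis06]** D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).
* **[Cis19]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge, 2019.
* **[EM]** S. Eilenberg and S. Mac Lane, *On the groups H(Π,n), II*, Ann. of Math. 60 (1954).
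* **[GH]** D. Gepner and R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015).
* **[GIKR]** B. Gheorghe, D. Isaksen, A. Krause and N. Ricka, *ℂ-motivic modular forms*, J. Eur. Math. Soc. 24 (2022).
* **[GJ]** P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
* **[Gla]** S. Glasman, *Day convolution for ∞-categories*, Math. Res. Lett. 23 (2016).
* **[HA]** J. Lurie, *Higher Algebra*, 2017.
* **[Hap]** D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge, 1988.
* **[Hei]** H. Heine, *An equivalence between enriched ∞-categories and ∞-categories with weak action*, arXiv:2009.02428.
* **[HS]** V. Hinich and V. Schechtman, *On homotopy limit of homotopy algebras*, Lecture Notes in Math. 1289 (1987).
* **[Law]** T. Lawson, *Filtered spaces, filtered objects*, arXiv:2410.08348.
* **[Pst]** P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).
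* **[SAG]** J. Lurie, *Spectral Algebraic Geometry*, 2018.
* **[Sch]** D. Schäppi, *Flat replacements of homology theories*, arXiv:2011.12106.
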